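\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{problem}{Problem}

\begin{document}

\noindent\textbf{Heyde theorem with an arbitrary automorphism for locally compact Abelian groups without elements of order 2}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}\\
Let $X$ be a second countable locally compact Abelian group without elements of order $2$, let $\alpha$ be any topological automorphism of $X$, and put $K={\rm Ker}(I+\alpha)$. We find all pairs of independent $X$-valued random variables with nonvanishing characteristic functions for which $\xi_1+\alpha\xi_2$ has a symmetric conditional distribution given $\xi_1+\xi_2$. Each of the two distributions is the convolution of a Gaussian distribution and a distribution on $K$. G.~Feldman asked for which groups the factor on $K$ can always be chosen common to both. We answer by a necessary and sufficient condition on the linear operators induced by the automorphisms of $X$. The condition holds whenever the connected component of zero is finite-dimensional, and for torsion-free groups it holds only then. We also decide it for countable products of solenoids. It fails for the countable power of every solenoid without elements of order $2$.

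\section{Introduction}

Our starting point is a result of G.~Feldman \cite[Theorems 2.1 and 3.1]{F25}.

\begin{thmA}
Suppose that a second countable locally compact Abelian group $X$ has no elements of order $2$, and is either totally disconnected or of the form $\mathbb R^n\times G$, where $G$ is totally disconnected and consists of compact elements. Take any $\alpha\in{\rm Aut}(X)$ and put $K={\rm Ker}(I+\alpha)$. Let independent $X$-valued random variables $\xi_1,\xi_2$ have distributions $\mu_1,\mu_2$ whose characteristic functions have no zeros, and let $\xi_1+\alpha\xi_2$ have a symmetric conditional distribution given $\xi_1+\xi_2$. Then
\begin{equation}\label{F}
\mu_1=\gamma_1*\omega,\qquad \mu_2=\gamma_2*\omega,
\end{equation}
where $\gamma_1,\gamma_2$ are Gaussian and $\omega$ is supported in $K$.
\end{thmA}

For $X=\mathbb R$ and $\alpha\neq-1$ this goes back to C.C.~Heyde \cite{He}. For arbitrary $X$ and $\alpha$, we call $(\mu_1,\mu_2)$ a \emph{Heyde pair} if it satisfies the hypotheses imposed on the distributions in Theorem A. We say that $\alpha$ has \emph{property} (F) if every Heyde pair is of the form (\ref{F}). The following problem was posed in \cite{F22} and again in \cite[Problem 5.1]{F25}.

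\begin{problem}
Describe the class $\Upsilon$ of groups without elements of order $2$ all of whose topological automorphisms have property {\rm(F)}.
\end{problem}

Besides the groups in Theorem A, the class $\Upsilon$ is known to contain the solenoids without elements of order $2$ \cite{F19} and the products of the universal solenoid with finite groups of odd order \cite{F22}. On any group without elements of order $2$, property (F) holds when $K=\{0\}$ \cite[Theorem 3]{F17}. That result was extended in \cite{F24} to groups with elements of order $2$ and no $2$-dimensional torus, still under the assumption $K=\{0\}$. To our knowledge, no group outside $\Upsilon$ has been exhibited.

This article solves the Problem. We first describe all Heyde pairs for every group without elements of order $2$ and every automorphism (Theorem \ref{th1}). From this we derive a criterion for property (F) which involves only linear algebra (Theorem \ref{th2}). It shows that $\Upsilon$ contains all groups without elements of order $2$ whose connected component of zero is finite-dimensional (Corollary \ref{cor1}). Finally, we show that (F) can fail, and determine which torsion-free groups and which products of solenoids lie in $\Upsilon$ (Theorem \ref{th3}).

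The method comes from \cite{F24}. There, finite differences split a characteristic function into a Gaussian factor and a factor $g$ that is constant on the cosets of a subgroup. The function $g$ is then forced to be positive definite, because the Gaussian distribution lives on a subgroup transversal to the one carrying the signed measures associated with $g$. In \cite{F24} transversality is automatic: one subgroup is torsion-free and the other has exponent $2$. In our setting $K$ may carry Gaussian distributions of its own, so the splitting is not unique. We choose the smallest Gaussian factor. For it transversality holds in a dual form: the annihilator of $K$ is dense for the seminorm given by the covariance (Lemma \ref{pos}). Unlike the proofs in \cite{F22,F25}, the argument needs no direct product decomposition of $X$.

We now fix notation; see \cite{HR} for duality theory. All groups $X$ are second countable, locally compact and Abelian. We write $X_0$ for the connected component of zero, $Y$ for the character group, $(x,y)$ for the pairing, and $A(Y,K)$ for the annihilator of $K$. The automorphism of $Y$ adjoint to $\alpha$ is denoted by $\beta$. Put $Y^{(2)}=\{2y:y\in Y\}$. This subgroup is dense in $Y$ exactly when $X$ has no elements of order $2$ \cite[(24.22)]{HR}.

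From now on $X$ has no elements of order $2$, and
$$
K={\rm Ker}(I+\alpha),\qquad H=A(Y,K)=\overline{(I+\beta)Y}.
$$
Then $\beta H=H$, and $H$ is the character group of $X/K$. Since $I+\alpha$ maps $X/K$ injectively into $X$, the group $X/K$ has no elements of order $2$. Hence $H^{(2)}$ is dense in $H$.

Let $\hat\mu$ be the characteristic function of $\mu$, let $E_x$ be the point mass at $x$, and let ${\rm M}^1(K)$ be the set of distributions supported in $K$. A distribution $\omega$ lies in ${\rm M}^1(K)$ if and only if $\hat\omega=1$ on $H$, and in that case $\hat\omega$ is $H$-invariant.

A \emph{form} on $Y$ is a continuous, real, symmetric, biadditive function $Q(u,v)$. We abbreviate $Q(y)=Q(y,y)$. For $Q\ge0$ let $\gamma_Q$ be the distribution with characteristic function $e^{-Q(y)}$. The Gaussian distributions on $X$ are the distributions $\gamma_Q*E_x$ \cite[Chapter IV, \S6]{Pa}.

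Finite differences are written multiplicatively: if $f$ has no zeros, then
$$
\Delta_kf(y)=f(y+k)/f(y).
$$

\section{Proof of the structure theorem}

All Heyde pairs are given by the next theorem.

\begin{theorem}\label{th1}
Let $X$ have no elements of order $2$, and let $\alpha\in{\rm Aut}(X)$. Distributions $\mu_1,\mu_2$ are a Heyde pair if and only if
\begin{equation}\label{rep}
\mu_j=\gamma_{Q_j}*\omega_j*E_{x_j},\qquad j=1,2,
\end{equation}
where $Q_j$ are nonnegative forms, $\omega_j\in{\rm M}^1(K)$ have nonvanishing characteristic functions, $x_1+\alpha x_2=0$, the function
\begin{equation}\label{q}
q(u,v)=-Q_1(u,v)-Q_2(u,\beta v)
\end{equation}
is symmetric, and
\begin{equation}\label{ratio}
\hat\omega_1(y)=e^{-q(y)}\hat\omega_2(y),\qquad y\in Y.
\end{equation}
The representation can be chosen so that $\inf_{h\in H}Q_j(y+h)=0$ for all $y\in Y$, $j=1,2$.
\end{theorem}

The proof rests on four lemmas, of which the first two are known.

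\begin{lemma}[{\cite[Lemma 16.1]{F08}}]\label{heq}
Two distributions with nonvanishing characteristic functions $f_1,f_2$ are a Heyde pair if and only if
\begin{equation}\label{H}
f_1(u+v)f_2(u+\beta v)=f_1(u-v)f_2(u-\beta v),\qquad u,v\in Y.
\end{equation}
\end{lemma}

\begin{lemma}[{Cram\'er's theorem on groups, \cite[\S4]{F08}}]\label{cramer}
If a group has no subgroup topologically isomorphic to the circle group, then all convolution factors of a Gaussian distribution on it are Gaussian.
\end{lemma}

\begin{lemma}\label{diff}
Let $f_1,f_2$ be the characteristic functions of a Heyde pair. Then $\Delta_k\Delta_hf_j$ is a constant function for all $k\in Y$, $h\in H$, $j=1,2$.
\end{lemma}

\begin{proof}
We begin with M.~Myronyuk's passage to independent linear forms \cite[Lemma 3.8]{My} and the differencing used in \cite{F24}. Replace $(u,v)$ in (\ref{H}) by $(\beta u+v,u+v)$. The right-hand side becomes a function of $u$ times a function of $v$. Identifying these functions by setting $v=0$ and $u=0$, we get
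\begin{equation}\label{ind}
f_1((I+\beta)u+2v)\,f_2(2\beta u+(I+\beta)v)=a(u)b(v),
\end{equation}
where
$$
a(u)=f_1((I+\beta)u)f_2(2\beta u),\qquad b(v)=f_1(2v)f_2((I+\beta)v).
$$
Let $k,l\in Y$. The shift of $(u,v)$ by $((I+\beta)k,-2\beta k)$ preserves the second factor on the left of (\ref{ind}). The shift by $(2l,-(I+\beta)l)$ preserves the first. Taking both differences gives
$$
\Delta_{2l}\Delta_{(I+\beta)k}a(u)\cdot\Delta_{-(I+\beta)l}\Delta_{-2\beta k}b(v)=1,\qquad u,v\in Y.
$$
So each of these two factors is constant. Since $Y^{(2)}$ is dense in $Y$ and $(I+\beta)Y$ is dense in $H$, continuity yields
\begin{equation}\label{ab}
\Delta_k\Delta_ha={\rm const},\quad \Delta_k\Delta_hb={\rm const},\qquad k\in Y,\ h\in H.
\end{equation}

The function $\varphi=-\ln|a|^2$ is even and nonnegative, and $\varphi(0)=0$. By (\ref{ab}),
$$
\varphi(u+h)+\varphi(u-h)=2\varphi(u)+2\varphi(h),\qquad u,h\in H.
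$$
Thus the restriction of $|a|^2$ to $H$ is the characteristic function of a Gaussian distribution on $X/K$. This group has no elements of order $2$, so it contains no circle. By Lemma \ref{cramer}, $h\mapsto f_2(2\beta h)$ is a Gaussian characteristic function on $H$, and its third differences equal $1$. As $2\beta H$ is dense in $H$, the third differences of $f_2|_H$ equal $1$. The same argument with $b$ gives this for $f_1|_H$.

Consequently the functions $u\mapsto f_j((I+\beta)u)$ have constant second differences on all of $Y$. Dividing them out of $a$ and $b$, we see that (\ref{ab}) also holds for $u\mapsto f_2(2\beta u)$ and for $v\mapsto f_1(2v)$. The lemma follows from the density of $Y^{(2)}$ in $Y$ and of $H^{(2)}$ in $H$.
\end{proof}

\begin{lemma}\label{pos}
Suppose that $f=\hat\mu$ has no zeros and that $\Delta_k\Delta_hf$ is constant for all $k\in Y$, $h\in H$. Then $\mu=\gamma_Q*\omega*E_x$, where $\omega\in{\rm M}^1(K)$, $x\in X$, and $Q$ is a nonnegative form with $\inf_{h\in H}Q(y+h)=0$ for all $y\in Y$.
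\end{lemma}

\begin{proof}
The constant value of $\Delta_k\Delta_hf$ is
$$
c(h,k)=\frac{f(h+k)}{f(h)f(k)}.
$$
The identity $\Delta_{k+k'}F(y)=\Delta_kF(y+k')\Delta_{k'}F(y)$ shows that $c$ is multiplicative in each argument. Hence $c(h,k)=c(-h,-k)=\overline{c(h,k)}$, and $c(2h,k)=c(h,k)^2>0$. Since $H^{(2)}$ is dense in $H$, we have $c>0$ everywhere. Write $c=e^{-2B}$. Then $B$ is real, continuous and biadditive on $H\times Y$, and symmetric on $H\times H$.

The function $\chi(h)=f(h)e^{B(h,h)}$ is multiplicative on $H$, and $\chi(-h)=\overline{\chi(h)}$. So $\chi(h)=(x,h)$ for some $x\in X$. Replacing $\mu$ by $\mu*E_{-x}$, we may assume that
\begin{equation}\label{shift}
f(y+h)=f(y)\exp\{-2B(h,y)-B(h,h)\},\qquad y\in Y,\ h\in H.
\end{equation}
Put $\psi=-\ln|f|\ge0$. Then (\ref{shift}) gives
\begin{equation}\label{ineq}
\psi(y)+2B(h,y)+B(h,h)\ge0,\qquad y\in Y,\ h\in H.
\end{equation}

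In particular $B(h,h)\ge0$. Hence there are a real Hilbert space $\mathcal H$ and a continuous additive map $T:H\to\mathcal H$ such that $\langle Th,Th'\rangle=B(h,h')$ and $T(H)$ spans a dense subspace. If $2h_m\to h$, then $Th_m\to\frac12Th$. So the closure of $T(H)$ is a closed subgroup stable under division by $2$, and is therefore a linear subspace. Thus \emph{the group $T(H)$ itself is dense in $\mathcal H$}.

Let $h\in H$ and let $s=n/2^r$ be a dyadic rational. Choose $h_m\in H$ with $2^rh_m\to h$, and apply (\ref{ineq}) to $nh_m$. In the limit,
$$
\psi(y)+2sB(h,y)+s^2\|Th\|^2\ge0.
$$
This then holds for all real $s$, so $B(h,y)^2\le\psi(y)\|Th\|^2$. Therefore $Th\mapsto B(h,y)$ extends to a bounded linear functional on $\mathcal H$. Denote the vector representing it by $Ty$. This extends $T$ to an additive map $Y\to\mathcal H$, which is continuous because $\|Ty\|^2\le\psi(y)$.

Put $Q(u,v)=\langle Tu,Tv\rangle$ and $g(y)=f(y)e^{Q(y)}$. The density of $T(H)$ gives $\inf_{h\in H}Q(y+h)=0$. By (\ref{shift}), $g$ is $H$-invariant.

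It remains to show that $g$ is positive definite. Given $y_1,\dots,y_n\in Y$, choose $y_{i,m}\in y_i+H$ with $Ty_{i,m}\to0$ as $m\to\infty$. Then
$$
f(y_{i,m}-y_{l,m})=g(y_i-y_l)\exp\{-\|Ty_{i,m}-Ty_{l,m}\|^2\}\longrightarrow g(y_i-y_l).
$$
So the matrix $(g(y_i-y_l))$ is a limit of positive semidefinite matrices. By Bochner's theorem, $g=\hat\omega$ for a distribution $\omega$. Since $g=1$ on $H$, we have $\omega\in{\rm M}^1(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Consider any distributions of the form (\ref{rep}) with $Q_j\ge0$, $\omega_j\in{\rm M}^1(K)$ and $\hat\omega_j$ nonvanishing. Define $q$ by (\ref{q}), and put $x_0=x_1+\alpha x_2$ and $r=\hat\omega_1/\hat\omega_2$. Since $\beta v\equiv-v$ modulo $H$, equation (\ref{H}) is equivalent to
\begin{equation}\label{r}
(x_0,2v)\,e^{4q(u,v)}\,r(u+v)=r(u-v),\qquad u,v\in Y.
\end{equation}
This holds if $x_0=0$, $q$ is symmetric and $r=e^{-q}$. Sufficiency now follows from Lemma \ref{heq}.

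Conversely, let $(\mu_1,\mu_2)$ be a Heyde pair. Lemmas \ref{diff} and \ref{pos} give (\ref{rep}) with $\inf_{h\in H}Q_j(y+h)=0$, so (\ref{r}) holds. Setting $u=v$ and using the density of $Y^{(2)}$, we obtain
$$
r(y)=\overline{(x_0,y)}\,e^{-q(y,y)},\qquad y\in Y.
$$
Since $r=1$ on $H$, we have $x_0\in K$. Replace $x_1$ by $x_1-x_0$ and $\omega_1$ by $\omega_1*E_{x_0}$. Then $x_1+\alpha x_2=0$ and (\ref{ratio}) holds. Substituting (\ref{ratio}) into (\ref{r}) gives $4q(u,v)=2q(u,v)+2q(v,u)$, so $q$ is symmetric.
\end{proof}

\section{Proof of the criterion}

By Theorem \ref{th1}, only the form $q$ can obstruct (\ref{F}). To study it we pass to a vector space.

Let $Y_b$ be the subgroup of compact elements of $Y$. Then $Y/Y_b$ is the character group of $X_0$, and $Y/Y_b\cong\mathbb R^m\times D$ with $D$ countable, discrete and torsion-free \cite[\S24]{HR}. Put
$$
V=\mathbb R^m\oplus(D\otimes_{\mathbb Z}\mathbb R),
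$$
and let $\iota:Y\to V$ be the natural homomorphism. The dimension of $V$ is at most countable and equals $\dim X_0$. Since $Y^{(2)}$ is dense in $Y$, we have $2D=D$. So $\iota(Y)$ is a $2$-divisible group spanning $V$, and therefore:

\medskip
\noindent$(*)$ every finite subset of $V$ lies in a finite-dimensional subspace $V'$ in which $\iota(Y)\cap V'$ is dense.
\medskip

Composition with $\iota$ identifies linear functionals on $V$ with continuous homomorphisms $Y\to\mathbb R$. It also identifies symmetric bilinear forms on $V$ with forms on $Y$, and by $(*)$ it respects nonnegativity. The automorphism $\beta$ induces an invertible linear operator on $V$, again denoted by $\beta$. Put
$$
W=(I+\beta)V.
$$
A functional vanishing on $W$ vanishes on $\iota(H)$ by continuity, so $\iota(H)\subset W$. For a form $C$, the function $C(y)$ is $H$-invariant exactly when $W$ lies in the radical $\{v:C(v,\cdot)=0\}$.

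For a nonnegative form $Q$ define
$$
Q^*(v)=\inf_{w\in W}Q(v+w),\qquad v\in V.
$$
This is the shorted form of Krein and of Anderson and Trapp \cite{AT}. It is the squared distance from $v$ to the closure of $W$ in the Hilbert space defined by $Q$. Hence $Q^*$ is a nonnegative form with $W$ in its radical, $Q-Q^*\ge0$, and $(Q-Q^*)^*=0$. If $W$ lies in the radical of a form $C$ and $Q+C\ge0$, then
\begin{equation}\label{add}
(Q+C)^*=Q^*+C.
\end{equation}

\begin{theorem}\label{th2}
Let $X$ have no elements of order $2$. An automorphism $\alpha\in{\rm Aut}(X)$ has property {\rm(F)} if and only if, for all nonnegative forms $Q_1,Q_2$ on $V$ satisfying
\begin{equation}\label{G}
Q_1(u,v)+Q_2(u,\beta v)=0,\qquad u,v\in V,
\end{equation}
either $Q_1^*\ge Q_2^*$ or $Q_1^*\le Q_2^*$. Thus $X\in\Upsilon$ if and only if this condition holds for every $\alpha\in{\rm Aut}(X)$.
\end{theorem}

Two further lemmas are required.

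\begin{lemma}\label{split}
Suppose that a subspace $Z$ lies in the radical of a form $q$ on $V$. Then $q=q_1-q_2$, where $q_1,q_2$ are nonnegative forms with $Z$ in their radicals.
\end{lemma}

\begin{proof}
Write $q=\sum q_{ik}s_is_k$ in coordinates $s_1,s_2,\dots$ on $V/Z$. For $k<i$ we have $2|q_{ik}s_is_k|\le2^{-i}s_k^2+2^iq_{ik}^2s_i^2$. Hence $|q|$ is bounded by
$$
q_2=\sum_i\Big(1+|q_{ii}|+2^i\sum_{k<i}q_{ik}^2\Big)s_i^2 .
$$
Take $q_1=q+q_2$.
\end{proof}

\begin{lemma}\label{plane}
There are nonvanishing characteristic functions $\phi_1,\phi_2$ on $\mathbb R^2$ with the following properties.

{\rm(a)} $\phi_1(s)=\exp\{-(s_1^2-s_2^2)\}\phi_2(s)$.

{\rm(b)} If $C$ is a nonnegative quadratic form on $\mathbb R^2$ and $\phi_1e^{C}$ is positive definite, then $C=0$.
\end{lemma}

\begin{proof}
Put $c=6e^{-1/4}$ and
$$
\phi_1(s)=\frac{e^{is_1}+e^{is_2}+8e^{-i(s_1+s_2)}-c}{10-c}\,e^{-2s_1^2-s_2^2},\qquad
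\phi_2(s_1,s_2)=\phi_1(s_2,s_1).
$$
Then (a) holds and $\phi_j(0)=1$. There are no zeros because $2+c<8$. The inverse Fourier transform $\rho$ of $\phi_1$ is a positive multiple of
$$
e^{-t_1^2/8-t_2^2/4}\left[e^{t_1/4-1/8}+e^{t_2/2-1/4}+8e^{-t_1/4-t_2/2-3/8}-c\right].
$$
The three positive terms in brackets have product $(c/3)^3$. By the inequality of arithmetic and geometric means, $\rho\ge0$, and $\rho$ vanishes at exactly one point $t^0$. So $\phi_1$ and $\phi_2$ are characteristic functions.

Let $C$ be as in (b). For small $\varepsilon>0$ the function $\phi_1e^{\varepsilon C}=(\phi_1e^C)e^{-(1-\varepsilon)C}$ is positive definite and integrable. It is therefore the Fourier transform of a continuous density $\rho_\varepsilon\ge0$. We have $\rho=\rho_\varepsilon*\gamma_{\varepsilon C}$, and the support of $\gamma_{\varepsilon C}$ is a subspace $L$. From $\rho(t^0)=0$ we get $\rho_\varepsilon=0$ on $t^0+L$, and hence $\rho=0$ on $t^0+L$. Thus $L=\{0\}$, that is, $C=0$.
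\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
\emph{Sufficiency.} Represent a Heyde pair as in Theorem \ref{th1}, with $\inf_{h\in H}Q_j(y+h)=0$. The nonnegative forms $Q_j^*$ vanish on the spanning set $\iota(Y)$, so $Q_j^*=0$. By (\ref{ratio}), $W$ lies in the radical of $q$. Write $q=q_1-q_2$ by Lemma \ref{split} with $Z=W$.

Since $q_2(u,\beta v)=-q_2(u,v)$, it follows from (\ref{q}) that the forms $Q_j+q_j$ satisfy (\ref{G}). By (\ref{add}), $(Q_j+q_j)^*=q_j$. The hypothesis now gives $q\ge0$ or $q\le0$. If $q\ge0$, then $\omega_1=\gamma_q*\omega_2$, and (\ref{F}) holds with $\omega=\omega_2$. If $q\le0$, it holds with $\omega=\omega_1$.

\emph{Necessity.} Let $Q_1,Q_2\ge0$ satisfy (\ref{G}), and suppose that $q=Q_1^*-Q_2^*$ takes both signs. Put $N_j=Q_j-Q_j^*$. Then $N_j\ge0$, $N_j^*=0$ and
$$
-N_1(u,v)-N_2(u,\beta v)=Q_1^*(u,v)+Q_2^*(u,\beta v)=q(u,v).
$$
Choose $v_1,v_2$ with $q(v_1)=1$, $q(v_2)=-1$ and $q(v_1,v_2)=0$, and let $P$ be their span. The functionals $\ell_1=q(\cdot,v_1)$ and $\ell_2=-q(\cdot,v_2)$ vanish on $W$, and $\ell_i(v_k)=\delta_{ik}$. The radical of $q-\ell_1^2+\ell_2^2$ contains $W+P$. Write this form as $q_1-q_2$ by Lemma \ref{split} with $Z=W+P$.

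With $\phi_j$ from Lemma \ref{plane}, set
$$
g_j(v)=\phi_j(\ell_1(v),\ell_2(v))\,e^{-q_j(v)},\qquad v\in V.
$$
The functions $g_j\circ\iota$ are continuous, positive definite, nonvanishing, and equal to $1$ on $H$. So they are the characteristic functions of some $\omega_j\in{\rm M}^1(K)$. Also $g_1=e^{-q}g_2$. By Theorem \ref{th1}, the distributions $\mu_j=\gamma_{N_j}*\omega_j$ are a Heyde pair.

Assume that $\mu_j=\gamma_{M_j}*E_{x_j}*\omega$ for some forms $M_j\ge0$, elements $x_j\in X$ and $\omega\in{\rm M}^1(K)$. With $C_j=M_j-N_j$ we have
\begin{equation}\label{last}
\hat\omega_j(y)=(x_j,y)\,e^{-C_j(y)}\,\hat\omega(y),\qquad y\in Y.
\end{equation}
Taking absolute values shows that $C_j(y)$ is $H$-invariant and that $C_1-C_2=q$. By (\ref{add}), $C_j=M_j^*\ge0$.

By (\ref{last}), the function $g_1e^{C_1}$ is positive definite on $\iota(Y)$. It is continuous on finite-dimensional subspaces, so by $(*)$ it is positive definite on $V$. Its restriction to $P$ is $\phi_1(s)\exp\{C_1(s_1v_1+s_2v_2)\}$. Lemma \ref{plane}(b) gives $C_1=0$ on $P$. Then $C_2(v_1)=-q(v_1)=-1$, which contradicts $C_2\ge0$.
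\end{proof}

Let $V_{\rm tor}$ be the subspace of vectors annihilated by some nonzero polynomial in $\beta$.

\begin{corollary}\label{cor1}
If $\dim V/(W+V_{\rm tor})\le1$, then $\alpha$ has property {\rm(F)}. In particular, every group without elements of order $2$ whose connected component of zero is finite-dimensional belongs to $\Upsilon$.
\end{corollary}

\begin{proof}
Let $Q_1,Q_2\ge0$ satisfy (\ref{G}). Since $Q_1$ is symmetric, the operator $S=I+\beta$ is symmetric with respect to $Q_2$. Take $v\in V_{\rm tor}$. There are $k\ge1$ and a polynomial $p$ with $p(0)=1$ such that $S^kp(S)v=0$. Put $v'=p(S)v$, so that $v'\in v+W$.

If $n\ge2$ and $Q_2(S^nv',\cdot)=0$, then $Q_2(S^{n-1}v')=Q_2(S^nv',S^{n-2}v')=0$. By the Cauchy--Schwarz inequality, $Q_2(S^{n-1}v',\cdot)=0$. Descending from $n=k$, we obtain $Q_2(Sv',\cdot)=0$. Hence $v'$ is $Q_2$-orthogonal to $W$, and by (\ref{G}), $Q_1(v',\cdot)=Q_2(v',\cdot)$. So $v'$ is orthogonal to $W$ for both forms, which gives $Q_j^*(v',\cdot)=Q_j(v',\cdot)$.

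Thus $v'$, and with it $v$, lies in the radical of $Q_1^*-Q_2^*$. This form is therefore defined on the space $V/(W+V_{\rm tor})$ of dimension at most $1$, and cannot take both signs. Theorem \ref{th2} applies. If $\dim X_0<\infty$, then $V_{\rm tor}=V$ for every $\alpha$.
\end{proof}

Corollary \ref{cor1} covers all the members of $\Upsilon$ listed in the Introduction. The dual space of $V/W$ consists of the continuous homomorphisms from $Y/H$, the character group of $K$, to $\mathbb R$. So the corollary also gives (F), with no restriction on $\dim X_0$, whenever the connected component of zero of $K$ has dimension at most $1$.

\section{Theorem A fails for some infinite products of solenoids}

A solenoid is the character group of a noncyclic subgroup $D$ of the discrete group $\mathbb Q$. It has no elements of order $2$ exactly when $2D=D$.

\begin{theorem}\label{th3}
{\rm(i)} Let $X=\prod_{k=1}^\infty\Sigma_k$, where $\Sigma_k$ are solenoids without elements of order $2$, with character groups $D_k$. Then $X\notin\Upsilon$ if and only if there is an infinite sequence of distinct indices $k_0,k_1,\dots$ such that $D_{k_n}$ is isomorphic to a subgroup of $D_{k_{n+1}}$ for every $n$.

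{\rm(ii)} A torsion-free group $X$ belongs to $\Upsilon$ if and only if $\dim X_0<\infty$.
\end{theorem}

Let $R=\mathbb R[z,z^{-1}]$. The forms that we need come from a two-sided moment sequence, as in the strong Stieltjes problem \cite{JTW}. It is a periodic modification of the log-normal moments, Stieltjes's classical example of indeterminacy. That multiplication by a polynomial can turn a determinate measure into an indeterminate one is a known phenomenon; see \cite{BD}. The proof below uses no results of this theory.

\begin{lemma}\label{mom}
There is a linear functional $\Lambda$ on $R$ such that $\Lambda(p^2)\ge0$ and $\Lambda(zp^2)\ge0$ for all $p\in R$, and
$$
\inf_{p(1)=1}\Lambda(p^2)=0,\qquad \kappa:=\inf_{p(1)=1}\Lambda(zp^2)>0.
$$
\end{lemma}

\begin{proof}
Consider the smooth, real, even functions
$$
U_0(\theta)=\sum_{n\ {\rm even}}4^{-n^2}e^{in\theta},\qquad
U_1(\theta)=\sum_{n\ {\rm odd}}4^{-n^2}e^{in\theta}.
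$$
We have $U_0>0.99$, $|U_1|<0.51$ and $U_1(\pi)<0$. Let $c$ be the largest number for which $\Theta_0=U_0+cU_1$ is nonnegative. Then $c>1$, the function $\Theta_0$ has a zero $\theta_0$, and $\Theta_1=cU_0+U_1>0.4$.

Define $\Lambda(z^n)=4^{n^2}$ for even $n$, and $\Lambda(z^n)=c\,4^{n^2}$ for odd $n$. Let $p=\sum p_kz^k$. Apply the identity $(x+y)^2=2x^2+2y^2-(x-y)^2$ with $x=k+\frac j2$ and $y=l+\frac j2$, and note that $k+l$ and $k-l$ have the same parity. For $j=0,1$ this gives
\begin{equation}\label{toep}
\Lambda(z^jp^2)=\frac1{2\pi}\int_{-\pi}^{\pi}\Big|\sum_kp_k\,4^{2(k+j/2)^2}e^{ik\theta}\Big|^2\Theta_j(\theta)\,d\theta.
\end{equation}
So both expressions are nonnegative. By Parseval's identity and the Cauchy--Schwarz inequality,
$$
\Lambda(zp^2)\ge0.4\sum_kp_k^2\,4^{4(k+1/2)^2}\ge0.4\,p(1)^2\Big(\sum_k4^{-4(k+1/2)^2}\Big)^{-1}.
$$
Hence $\kappa>0$.

Let $F_n(\theta)=\sum_{|k|<n}(1-|k|/n)e^{ik\theta}$ be the Fej\'er kernel, and put
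$$
p^{(n)}=\sum_{|k|<n}(1-|k|/n)\,4^{-2k^2}\cos(k\theta_0)\,z^k .
$$
For $p=p^{(n)}$ and $j=0$, the sum in (\ref{toep}) equals $\frac12[F_n(\theta-\theta_0)+F_n(\theta+\theta_0)]$. Since $\Theta_0$ is smooth, nonnegative and zero at $\theta_0$, we have $\Theta_0(\theta)\le M|1-e^{i(\theta-\theta_0)}|^2$ for some $M$. Using the evenness of $\Theta_0$ and $F_n$, we get
$$
\Lambda\big((p^{(n)})^2\big)\le\frac M{2\pi}\int_{-\pi}^\pi|F_n(\theta)(1-e^{i\theta})|^2d\theta=\frac{2M}n .
$$
On the other hand, $p^{(n)}(1)\to\sum_k4^{-2k^2}\cos k\theta_0>0$. So the first infimum is zero.
\end{proof}

\begin{lemma}\label{free}
Suppose that there is a linear map $\Phi$ of $V$ onto $R\oplus R$ with $\Phi\beta=-z\Phi$. Then $\alpha$ does not have property {\rm(F)}.
\end{lemma}

\begin{proof}
Write $\check r(z)=r(z^{-1})$. For $\Phi v=(p,r)$ put
$$
Q_1(v)=\Lambda(zp^2)+\Lambda(\check r^2),\qquad Q_2(v)=\Lambda(p^2)+\Lambda(z\check r^2).
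$$
These are nonnegative forms. They satisfy (\ref{G}), because replacing $r$ by $zr$ replaces $\check r$ by $z^{-1}\check r$. Since $\Phi$ is onto,
$$
\Phi(W)=(1-z)(R\oplus R)=\{(p,r):p(1)=r(1)=0\}.
$$
By Lemma \ref{mom}, $Q_1^*(v)=\kappa\,p(1)^2$ and $Q_2^*(v)=\kappa\,r(1)^2$. Their difference takes both signs, and Theorem \ref{th2} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
(i) Here $Y=\bigoplus D_k$. Suppose that a sequence $k_0,k_1,\dots$ as in the statement exists. Passing to isomorphic copies, we may assume that $D_{k_0}\subset D_{k_1}\subset\dots\subset\mathbb Q$. Put
$$
e_n=(z-1)^nz^{-\lfloor n/2\rfloor},\qquad n\ge0.
$$
Each $e_n$ contains exactly one power of $z$ absent from its predecessors, with coefficient $\pm1$. So the $e_n$ form a $\mathbb Z$-basis of $\mathbb Z[z,z^{-1}]$. As $e_n$ has a zero of order exactly $n$ at $z=1$, the elements $z^{\pm1}e_n$ are integer combinations of the $e_l$ with $l\ge n$.

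Identify the summand $\bigoplus_nD_{k_n}$ of $Y$ with $\bigoplus_nD_{k_n}e_n\subset R$. By the previous paragraph, multiplication by $z$ is an automorphism of this summand. Let $\beta$ act on it as multiplication by $-z^2$, and as the identity on the remaining summands. Then $V=R\oplus V''$, where $V''$ is $\beta$-invariant. Write the $R$-component of $v$ as $p(z^2)+z\,r(z^2)$, and put $\Phi v=(p,r)$. This map satisfies the hypothesis of Lemma \ref{free}, so $X\notin\Upsilon$. Extending $\beta$ by the identity, we see also that no group having $X$ as a topological direct factor belongs to $\Upsilon$.

Suppose now that no such sequence exists, and let $\beta\in{\rm Aut}(Y)$. Draw an arrow $k\to l$ if the component $D_k\to D_l$ of $\beta$ is nonzero. Such a component is multiplication by a nonzero rational number, and is therefore injective. Only finitely many arrows leave $k$, since the image of one nonzero element of $D_k$ has finite support. By assumption there is no infinite path through distinct indices. By K\"onig's lemma, only finitely many indices can be reached from $k$. So each $D_k$ lies in a finite-dimensional $\beta$-invariant subspace of $V$. Thus $V=V_{\rm tor}$, and $X\in\Upsilon$ by Corollary \ref{cor1}.

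(ii) If $\dim X_0<\infty$, apply Corollary \ref{cor1}. Let $\dim X_0=\infty$. By the proof of (i), it suffices to show that $Y$ has a discrete topological direct factor isomorphic to $\bigoplus_{k=1}^\infty\mathbb Q$.

Write $Y=\mathbb R^m\times Y_1$, where $Y_1$ has a compact open subgroup $U$. Since $X$ is torsion-free, $nY$ is dense in $Y$ for every $n\ge1$. So the countable discrete group $Y_1/U$ is divisible. Its torsion part is $Y_b/U$, and it has a complement $J\cong\bigoplus_{k=1}^\infty\mathbb Q$, of infinite rank because $\dim X_0=\infty$.

Let $Y_2$ be the preimage of $J$ in $Y_1$. The subgroup $U$ is pure in $Y_2$, as $Y_2/U$ is torsion-free. A compact group is an algebraic direct summand of every Abelian group containing it as a pure subgroup \cite[\S38]{Fu}. Hence $Y_2=U\oplus J'$ with $J'\cong J$, and $Y_1=Y_b\oplus J'$. Since $Y_b$ is open in $Y_1$, this decomposition is topological and $J'$ is discrete.
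\end{proof}

For example, the countable power of any solenoid without elements of order $2$ lies outside $\Upsilon$. In contrast, if $D_k=\mathbb Z[1/2,1/p_k]$ with distinct odd primes $p_k$, then the infinite-dimensional group $\prod\Sigma_k$ lies in $\Upsilon$. So for general groups, membership in $\Upsilon$ is not decided by the dimension.

We close with a class of automorphisms for which the criterion reduces to a single integer. Regard $V$ as an $R$-module in which $z$ acts as $-\beta$.

\begin{corollary}\label{cor2}
Suppose that the $R$-module $V$ is finitely generated and has rank $d$. Then $\alpha$ has property {\rm(F)} if and only if $d\le1$.
\end{corollary}

\begin{proof}
Since $R$ is a principal ideal domain, $V\cong V_{\rm tor}\oplus R^d$, and $\dim V/(W+V_{\rm tor})=d$. Apply Corollary \ref{cor1} if $d\le1$, and Lemma \ref{free} if $d\ge2$.
\end{proof}

For modules that are not finitely generated, the condition of Theorem \ref{th2} remains necessary and sufficient, but we do not know how to express it by invariants of the module without using quadratic forms.

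\end{document}
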